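\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage{tikz}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\SEV}{S_\cE(V)}
\newcommand{\SEn}{S_\cE(n)}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Equilateral Triangles in a Finite Set]{On the Number of Equilateral Triangles in a Finite Set: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of \'Abrego, Fern\'andez-Merchant, Katz, and Kolesnikov that $n$ points in the plane determine at most $\lfloor(4n-1)(n-1)/18\rfloor$ equilateral triangles.
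The number of triangles at each point is bounded in terms of the ranks of that point in three fixed orderings of the plane, and these bounds are added.
Neither halving lines nor a continuity argument is needed, and the slightly stronger bound $\lfloor(2n^2-3n+2)/9\rfloor$ is obtained.
\end{abstract}
\maketitle

\section{Introduction}

A problem of Erd\H os and Purdy \cite{Erdos-Purdy-1975,Erdos-Purdy-1976} asks how many equilateral triangles can have all their vertices among $n$ points of the plane.
It is one of a large family of questions about repeated patterns in point sets, for which the book of Brass, Moser, and Pach \cite{Brass-Moser-Pach} is a general reference.

We use the notation of \cite{AFKK}.
Let $\cE$ be the family of vertex sets of equilateral triangles in the plane, which we identify with $\C$.
For a finite set $V \subseteq \C$ and an integer $n \geq 0$, put
\[
\SEV=\card{\{P \subseteq V : P \in \cE\}} \qquad\text{and}\qquad \SEn=\max_{\card{V}=n} \SEV.
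\]

The general results of Elekes and Erd\H os \cite{Elekes-Erdos} and of Laczkovich and Ruzsa \cite{Laczkovich-Ruzsa} on similar copies of a pattern imply that $\SEn$ grows quadratically, so the question concerns the coefficient of $n^2$.
\'Abrego and Fern\'andez-Merchant \cite{Abrego-Fernandez-2000} proved that
\[
\left(\frac{1}{3}-\frac{\sqrt{3}}{4\pi}\right) n^2+O(n^{3/2}) \leq \SEn \leq \left\lfloor\frac{(n-1)^2}{4}\right\rfloor,
\]
and conjectured that the coefficient on the left, about $0.1955$, is the correct one.
With Katz and Kolesnikov \cite[Theorem 1.1]{AFKK}, they later lowered the coefficient on the right from $1/4$ to $2/9$ by showing that
\begin{equation}\label{known}
\SEn \leq \floor{(4n-1)(n-1)/18}.
\end{equation}
We know of no other proof of \eqref{known} in the literature, and of no better bound.

The proof in \cite{AFKK} first determines the directions in which a segment can join the first two vertices, in lexicographic order, of an equilateral triangle.
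It then uses a continuity argument (cf.~\cite[Lemma 3]{Erickson-Hurtado-Morin}) to find three concurrent halving lines of $V$ at equal angles.
These lines divide $V$ into six or seven compartments, with conventions for the points that lie on them.
The pairs within compartments are averaged over three rotations, and the resulting estimate is evaluated according to the residue of $n$ modulo $6$.

The purpose of this paper is to replace those steps with a direct count, which also improves the linear term a little.
\begin{theorem}\label{main}
For every integer $n \geq 0$,
\[
\SEn \leq \floor{(2n^2-3n+2)/9} \leq \floor{(4n-1)(n-1)/18}.
\]
\end{theorem}
In Section \ref{ranks} we fix three orderings of the plane, the same for every $V$.
In Section \ref{vertex} we show that a point lying on the same side of the median in two of these orderings belongs to at most $n-1-d-d'$ triangles, where $d$ and $d'$ are its distances in rank from the two medians.
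Since there are three orderings and only two sides, this applies to every point.
Summing over the points in Section \ref{plane} gives the theorem.

The lexicographic order and the idea of looking at its three rotations by multiples of $2\pi/3$ are taken from \cite{AFKK}.
Bounding the number of triangles at a single vertex by means of a rotation about that vertex is an older tactic (cf.~\cite{Abrego-Fernandez-2000,Abrego-Fernandez-Roberts}).
Our Lemma \ref{degree} is a planar analogue of the standard count of three-point patterns in the line by their middle points, which can be found in \cite[Proposition 1.1]{Korsky}.
What is new here is the use of two orderings at each vertex, chosen separately for that vertex.
The proof does not rely on any of the cited results.

\section{Order and Ranks}\label{ranks}

Let $\prec$ be the lexicographic order on $\C$, which compares real parts and breaks ties by comparing imaginary parts.
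It is a total order, and $y \prec z$ if and only if $y-z \prec 0$.
Let $\omega=e^{2\pi i/3}$.
For $j \in \{0,1,2\}$, with indices always read modulo $3$, define a total order $\prec_j$ on $\C$ by
\[
y \prec_j z \quad\Longleftrightarrow\quad \omega^j y \prec \omega^j z \quad\Longleftrightarrow\quad \omega^j(y-z) \prec 0.
\]
If $V$ is an $n$-subset of $\C$ and $v \in V$, the {\it $j$th rank} and the {\it $j$th centered rank} of $v$ are
\[
r_j(v)=\card{\{u \in V : u \prec_j v\}} \qquad\text{and}\qquad x_j(v)=r_j(v)-\frac{n-1}{2}.
\]
Each $r_j$ is a bijection from $V$ onto $\{0,1,\ldots,n-1\}$, so the values of $x_j$ at distinct points differ by at least $1$.

\section{An Upper Bound at a Single Vertex}\label{vertex}

For $v \in V$, let $t(v)$ be the number of equilateral triangles that have $v$ as a vertex and have their other two vertices in $V$.
\begin{lemma}\label{degree}
Let $V$ be an $n$-subset of $\C$ and let $v \in V$.
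If $j,k \in \{0,1,2\}$ are distinct, then
\[
t(v) \leq n-1-|x_j(v)+x_k(v)|.
\]
\end{lemma}
\begin{proof}
Exchanging $j$ and $k$ if necessary, we may assume that $k \equiv j+1 \pmod 3$.
Label each triangle counted by $t(v)$ as $v,a,b$ in counterclockwise order.
Then $a-v=e^{-\pi i/3}(b-v)=\omega(v-b)$, so either one of $a$ and $b$ determines the triangle.
Multiplying by $\omega^j$ gives
\[
\omega^j(a-v)=\omega^k(v-b),
\]
and hence $a \prec_j v$ if and only if $v \prec_k b$ (see Figure \ref{picture}).

Every triangle therefore has $a \prec_j v$ or $b \prec_k v$.
There are at most $r_j(v)$ triangles of the first kind and at most $r_k(v)$ of the second, so
\[
t(v) \leq r_j(v)+r_k(v)=n-1+\bigl(x_j(v)+x_k(v)\bigr).
\]
Every triangle also has $v \prec_j a$ or $v \prec_k b$, so in the same way
\[
t(v) \leq \bigl(n-1-r_j(v)\bigr)+\bigl(n-1-r_k(v)\bigr)=n-1-\bigl(x_j(v)+x_k(v)\bigr). \qedhere
\]
\end{proof}

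\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw [gray,dashed] (90:2.6)--(270:2.3);
\draw [gray,dashed] (150:3.0)--(330:3.4);
\draw (0,0)--(190:1.8)--(250:1.8)--cycle;
\draw (0,0)--(10:1.5)--(70:1.5)--cycle;
\fill (0,0) circle [radius=2pt];
\fill (190:1.8) circle [radius=2pt];
\fill (250:1.8) circle [radius=2pt];
\fill (10:1.5) circle [radius=2pt];
\fill (70:1.5) circle [radius=2pt];
\node at (300:0.4) {$v$};
\node at (190:2.1) {$a$};
\node at (250:2.1) {$b$};
\node at (10:1.85) {$a'$};
\node at (62:1.75) {$b'$};
\node at (-0.6,2.4) {\small $\prec_0 v$};
\node at (0.6,2.4) {\small $\succ_0 v$};
\node at (3.0,-1.2) {\small $\prec_1 v$};
\node at (2.3,-1.85) {\small $\succ_1 v$};
\end{tikzpicture}
\caption{Lemma \ref{degree} with $j=0$ and $k=1$. Rotation by $\pi/3$ about $v$ takes the points that precede $v$ under $\prec_0$ to the points that follow $v$ under $\prec_1$. One triangle is counted by $a \prec_0 v$ and the other by $b' \prec_1 v$.}\label{picture}
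\end{figure}

\section{Equilateral Triangles in the Plane}\label{plane}

To add up the bounds of Lemma \ref{degree}, we need one familiar inequality.
\begin{lemma}\label{spread}
If $y_1<\cdots<y_m$ are real numbers, any two of which differ by at least $1$, then $|y_1|+\cdots+|y_m| \geq (m^2-1)/4$.
\end{lemma}
\begin{proof}
This is clear when $m$ is $0$ or $1$.
For $m \geq 2$ we have $|y_1|+|y_m| \geq y_m-y_1 \geq m-1$, so by induction the sum is at least $(m-1)+((m-2)^2-1)/4=(m^2-1)/4$.
\end{proof}

We can now prove the result stated in the Introduction.
\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be an $n$-subset of $\C$.
For each $v \in V$, some two of the three numbers $x_0(v)$, $x_1(v)$, $x_2(v)$ are both nonnegative or both negative.
Choose two such indices $j$ and $k$ for $v$.
Lemma \ref{degree} then reads
\begin{equation}\label{local}
t(v) \leq n-1-|x_j(v)|-|x_k(v)|.
\end{equation}
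For $j \in \{0,1,2\}$, let $V_j$ be the set of points for which $j$ is one of the two chosen indices.
Then $\card{V_0}+\card{V_1}+\card{V_2}=2n$, so $\card{V_0}^2+\card{V_1}^2+\card{V_2}^2 \geq 4n^2/3$ by the Cauchy--Schwarz inequality.
Summing \eqref{local} over $V$ counts each triangle three times.
Applying Lemma \ref{spread} to the values of $x_j$ on $V_j$, we obtain
\begin{align*}
3\SEV
&\leq n(n-1)-\sum_{j=0}^{2}\sum_{v \in V_j}|x_j(v)| \\
&\leq n(n-1)-\sum_{j=0}^{2}\frac{\card{V_j}^2-1}{4}
\leq n(n-1)-\frac{n^2}{3}+\frac{3}{4}.
\end{align*}
Thus the integer $9\SEV$ is at most $2n^2-3n+9/4$, and so at most $2n^2-3n+2$.
This proves the first inequality of the theorem.
In the second, both sides are $0$ when $n \leq 2$, while for $n \geq 3$ we have
\[
\frac{(4n-1)(n-1)}{18}-\frac{2n^2-3n+2}{9}=\frac{n-3}{18} \geq 0. \qedhere
\]
\end{proof}

\begin{example}
Let $V$ consist of $0$ and the sixth roots of unity.
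This set determines six equilateral triangles of side $1$ and two of side $\sqrt{3}$.
The center has centered ranks $(0,0,0)$ and lies in six triangles.
Each other point has centered ranks $\pm(3,-1,-2)$, up to a cyclic shift, and lies in three triangles.
So \eqref{local} is an equality at every point.
Theorem \ref{main} gives the exact value $S_\cE(7)=\floor{79/9}=8$, whereas the right side of \eqref{known} is $9$.
\end{example}

\end{document}
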